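\documentclass{amsart}

\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Oq}{\mathcal{O}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Fock}{\mathscr{F}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\mk}{\mathsf{mk}}
\newcommand{\haar}{\mathsf{h}}
\newcommand{\qd}{\mathsf{m}}
\newcommand{\mulip}{\mathfrak{L}_1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
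\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{The Connes Metric on $q$-Deformed Compact Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for $0<q<1$, the isospectral Dirac operator of Neshveyev and Tuset on the $q$-deformation of a simply connected simple compact Lie group never defines a compact quantum metric space: the Haar state is at infinite distance from every classical point. The same holds for all left and right equivariant Dirac operators with bounded commutators and finitely many spinor components, and for the operators of Chakraborty and Pal. For these operators, this answers a question recorded by Kaad and Kyed, which was open even for $SU_q(2)$. We then show that the isospectral operator makes the open Bruhat cell a quantum locally compact metric space in the sense of Latr\'emoli\`ere. For $SU_q(2)$, we determine all the states at finite distance from the Haar state, and all the tame sets.
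\end{abstract}
\maketitle

\section{Introduction}

A spectral triple $(\mathcal{A},\Hs,D)$ carries a notion of distance. Connes \cite{Connes89} associated to it the function
\begin{equation}\label{connes-eq}
\mk(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)| : a=a^\ast\in\mathcal{A},\ \|[D,a]\|\leq 1\}
\end{equation}
on pairs of states of the C*-completion of $\mathcal{A}$. Rieffel \cite{Rieffel98,Rieffel99} singled out the case when $\mk$ induces the weak* topology. One then speaks of a compact quantum metric space. This property forces the diameter to be finite, and it is the hypothesis under which the quantum Gromov-Hausdorff distance is defined. In this paper we decide whether it holds for the isospectral Dirac operators on quantum groups.

The classical picture is the following. If $G$ is a simply connected simple compact Lie group and $D$ is the Dirac operator of a bi-invariant Riemannian metric, then $\|[D,f]\|$ is the Lipschitz constant of a real function $f$. Thus $\mk$ is the Monge-Kantorovich metric of $G$, and it induces the weak* topology. For $0<q<1$, the group $G$ has a deformation $G_q$, which is a compact quantum group. Chakraborty and Pal \cite{CP} constructed equivariant spectral triples on $SU_q(2)$, for which Connes \cite{Connes04} worked out the local index formula. D\k{a}browski, Landi, Sitarz, van Suijlekom and V\'arilly \cite{DLSSV} found one which is equivariant on both sides and has the classical spectrum. Neshveyev and Tuset \cite{NT10} then constructed such an isospectral triple on every $G_q$.

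Kaad and Kyed point out in the introduction of \cite{KK} that, even for $SU_q(2)$, it was not known whether any of these operators gives a compact quantum metric space. The results available in this direction are positive, but they concern other seminorms or other spaces. On $SU_q(2)$, compact quantum metrics have been obtained from twisted commutators \cite{KK}, from iterated commutators with a length function \cite{BVZ}, and from spectral triples built on a C*-algebra extension \cite{HZ}. The standard Podle\'s sphere \cite{AK} and the quantum projective spaces \cite{MK} are compact quantum metric spaces for Dirac operators whose eigenvalues grow exponentially.

We show that the answer is negative. Although $C(G_q)$ is unital, its Connes metric behaves like the metric of a non-compact space, and we study it with the method which Latr\'emoli\`ere devised in \cite{Lat13} for such spaces. His idea is to choose an Abelian subalgebra, to use it to say what is local and what escapes to infinity, and to test the Lipschitz ball against it.

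Let us recall his definitions. A \emph{topography} of a C*-algebra $\A$ is an Abelian C*-subalgebra $\M$ which contains an approximate unit of $\A$. Let $\Lip$ be a densely defined seminorm, with kernel $\R1$, on the self-adjoint part of the unitization of $\A$. Then $(\A,\Lip,\M)$ is called a \emph{Lipschitz triple}. Each compact subset $K$ of the spectrum of $\M$ gives a projection $\chi_K\in\A^{\ast\ast}$, and a state $\mu$ is \emph{local} if $\mu(\chi_K)=1$ for some $K$. Write $\mulip(\mu)=\{a:\Lip(a)\leq1,\ \mu(a)=0\}$. A set $\mathscr{K}$ of states is \emph{tame} if, for some local state $\mu$,
\begin{equation*}
\lim_K\ \sup\{|\varphi(a-\chi_Ka\chi_K)| : a\in\mulip(\mu),\ \varphi\in\mathscr{K}\}=0 .
\end{equation*}
This is modeled on the uniform integrability condition of Dobrushin \cite{Dobrushin}. The triple is a \emph{quantum locally compact metric space} if the metric dual to $\Lip$ is bounded on each set $\{\varphi:\varphi(\chi_K)=1\}$ and induces the weak* topology on each tame set. We shall use the following criterion.

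\begin{theorem}[{\cite[Theorem 3.11]{Lat13}}]\label{lat-thm}
A Lipschitz triple $(\A,\Lip,\M)$ with $\A$ separable is a quantum locally compact metric space if and only if there are a strictly positive element $k\in\M$ and a local state $\mu$ such that $k\,\mulip(\mu)\,k$ is totally bounded in norm.
\end{theorem}

The maximal torus $T$ of $G$ survives in $G_q$ as its set of classical points. We begin by building a topography on the complement of $T$. It is generated by the differences of a decreasing sequence of projections $P_n\in C(G_q)$, which play the role of open and closed neighborhoods shrinking to $T$. No such projections exist for $q=1$.

We then prove that every equivariant Dirac operator is almost local for this topography. Our main result, Theorem (\ref{main-thm}), deduces that
\begin{equation*}
\sup_{M\geq1}\ \Big\|\Big[D,\sum_{n=1}^M\frac1nP_n\Big]\Big\|<\infty .
\end{equation*}
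Since the harmonic series diverges, $T$ lies at infinite distance from the Haar state. This holds for every $G$ and every $q\in(0,1)$, and it uses only equivariance and the boundedness of the commutators. For the isospectral operator we also prove a positive result, Theorem (\ref{cell-thm}): the open Bruhat cell of $G_q$ is a quantum locally compact metric space, and $\mk$ induces the weak* topology on explicit sets of states.

The last section is devoted to examples. It covers length functions and the operators of Chakraborty and Pal, and it ends with the isospectral triple on $SU_q(2)$. There, Theorem (\ref{su2-thm}) shows that the logarithmic divergence above is sharp, and that tameness is exactly Dobrushin's condition.

Several of our tools have earlier sources. Creation operators for the Cartan product, and asymptotics of Clebsch-Gordan coefficients, are studied by Bhattacharjee, Giselsson and Neshveyev \cite{BGN}. We prove the estimates we need directly, and do not use their conjecture. Lemma (\ref{transience-lem}) is suggested by Kashiwara's tensor product rule at $q=0$ \cite{Kashiwara}. Quantum dimensions were used to prove transience in \cite{NT04}. The use of translation invariance in Lemma (\ref{torus-lem}) follows Rieffel \cite{Rieffel98} and Li \cite{Li}.

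For the standard facts on quantized enveloping algebras and compact quantum groups which are recalled below, see \cite{Jantzen,NTbook}.

\section{A Topography at the Maximal Torus}

This section constructs the projections $P_n$. No Dirac operator is involved yet. Throughout the paper, $q\in(0,1)$ is fixed, $\N$ contains $0$, and inner products are linear in the second variable. The letter $C$ denotes a positive constant which may change from line to line. It may depend on $G$, on $q$ and on the operators under discussion, but never on weights or integer indices.

\subsection{Quantized Function Algebras}

\begin{notation}
Let $G$ be a simply connected simple compact Lie group with maximal torus $T$. We write $\Lambda$ for the weight lattice, $\Lambda_+$ for the dominant weights, $\alpha_i$ for the simple roots, $Q_+$ for their $\N$-span, and $\rho$ for the half sum of the positive roots. Short roots have squared length $2$, and $\lambda_i=2(\lambda,\alpha_i)/(\alpha_i,\alpha_i)$. The character of $T$ given by $\nu\in\Lambda$ is written $t\mapsto t^\nu$.

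We use the conventions of \cite[Section 2]{NT12} for the Hopf *-algebra $U_q\mathfrak{g}$. In particular $K_i$ acts on vectors of weight $\nu$ by $q^{(\nu,\alpha_i)}$, and
\begin{equation*}
\hat\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad E_i^\ast=F_iK_i .
\end{equation*}
The unital subalgebra generated by the $E_i$ is $U^+$. A \emph{module} is an algebraic orthogonal direct sum of finite dimensional unitary $U_q\mathfrak{g}$-modules of type 1.

For $\lambda\in\Lambda_+$, let $V_\lambda$ be the irreducible module with \emph{lowest} weight $-\lambda$. We fix a lowest weight unit vector $\xi_\lambda$ and an orthonormal basis $\Bs_\lambda\ni\xi_\lambda$ of weight vectors. A vector $v\in V_\lambda$ of weight $-\lambda+\gamma$ has \emph{depth} $d(v)=(\rho,\gamma)\in\N$. Only the multiples of $\xi_\lambda$ have depth $0$. We abbreviate $V=V_\rho$ and $\xi=\xi_\rho$.
\end{notation}

We have $V_\lambda=U^+\xi_\lambda$, and the annihilator of $\xi_\lambda$ in $U^+$ is $\sum_iU^+E_i^{\lambda_i+1}$. Weight multiplicities and fusion rules are the classical ones. Hence every irreducible summand of $V_\mu\otimes V_\lambda$ has the form $V_{\lambda+\mu-\gamma}$ with $\gamma\in Q_+$. Its multiplicity is at most that of the weight $-\mu+\gamma$ in $V_\mu$, which is at most the value $\mathsf{p}(\gamma)$ of Kostant's partition function. We note that
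\begin{equation}\label{tail-eq}
\sum_{\gamma\in Q_+,\ (\rho,\gamma)\geq k}\mathsf{p}(\gamma)q^{2(\rho,\gamma)}\leq q^k\prod_{\beta>0}\frac{1}{1-q^{(\rho,\beta)}}=Cq^k ,
\end{equation}
where $\beta$ runs over the positive roots. By the formula for quantum dimensions,
\begin{equation*}
\qd(\lambda):=\sum_{v\in\Bs_\lambda}q^{2d(v)}=q^{2(\rho,\lambda)}\dim_qV_\lambda=\prod_{\beta>0}\frac{1-q^{2(\lambda+\rho,\beta)}}{1-q^{2(\rho,\beta)}} .
\end{equation*}
Thus $1\leq\qd(\lambda)\leq\qd(\lambda+\mu)\leq C$ for all $\lambda,\mu\in\Lambda_+$.

\begin{lemma}\label{trace-lem}
Let $\Pi$ be the projection of $V_\mu\otimes V_\lambda$ onto its isotypic component of type $V_{\lambda+\mu-\gamma}$, and let $n_\gamma$ be the multiplicity. For all $w\in V_\lambda$,
\begin{equation*}
\sum_{v\in\Bs_\mu}q^{2d(v)}\|\Pi(v\otimes w)\|^2=n_\gamma\,q^{2(\rho,\gamma)}\,\frac{\qd(\lambda+\mu-\gamma)}{\qd(\lambda)}\,\|w\|^2 .
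\end{equation*}
\end{lemma}

\begin{proof}
Let $g$ act on vectors of weight $\nu$ by $q^{2(\rho,\nu)}$, and consider the partial quantum trace $\Phi=(\Tr\otimes\id)((g\otimes1)\Pi)$. It is self-adjoint and preserves weights. Since $gK_i^{-1}$ commutes with $E_i$, applying $\Tr(gK_i^{-1}\,\cdot\,)\otimes\id$ to the identity $[\Pi,\hat\Delta(E_i)]=0$ gives $[\Phi,E_i]=0$. So $\Phi$ is a scalar. Computing $\Tr(g\Phi)$ shows that this scalar is $n_\gamma\dim_qV_{\lambda+\mu-\gamma}/\dim_qV_\lambda$. The left-hand side of the claim is $q^{2(\rho,\mu)}\langle w,\Phi w\rangle$.
\end{proof}

\begin{notation}
Let $(\Oq,\Delta)$ be the Hopf *-algebra spanned by the matrix coefficients $u_{v,w}:X\mapsto\langle v,Xw\rangle$ of modules, so that $u_{v,w}u_{v',w'}=u_{v\otimes v',w\otimes w'}$. Its enveloping C*-algebra is $C(G_q)$, on which the Haar state $\haar$ is faithful. We let $C(G_q)$ act by left multiplication on the completion $L^2(G_q)$ of $\Oq$ for the norm $\|f\|_2=\haar(f^\ast f)^{1/2}$. We regard $\Oq$ as a module through the right regular representation $Xu_{v,w}=u_{v,Xw}$.

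Each $t\in T$ defines a character $\varepsilon_t:u_{v,w}\mapsto\langle v,tw\rangle$ of $C(G_q)$. The intersection of the kernels of these characters is denoted by $\I$.

For $v\in V_\lambda$ we put $u_v=u_{\xi_\lambda,v}$. Last, $z_\lambda=u_{\xi_\lambda}$ and $z=z_\rho$.
\end{notation}

The unitarity of a representation and of its conjugate, and the orthogonality relations, give
\begin{equation}\label{unitarity-eq}
\sum_{v\in\Bs_\lambda}u_vu_v^\ast=1=\sum_{v\in\Bs_\lambda}q^{2d(v)}u_v^\ast u_v,\qquad \haar(z_\lambda z_\lambda^\ast)=\frac{q^{4(\rho,\lambda)}}{\qd(\lambda)} .
\end{equation}
For $SU_q(2)$ with its usual generators $\alpha$ and $\gamma$, we have $z=\alpha^\ast$, and the first two identities for $\lambda=\rho$ read $\alpha^\ast\alpha+\gamma\gamma^\ast=1=\alpha\alpha^\ast+q^2\gamma^\ast\gamma$. We also need a form of the well-known triangular decomposition of $\Oq$.

\begin{lemma}\label{span-lem}
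The products $u_v^\ast u_w$, with $v\in\Bs_\lambda$, $w\in\Bs_\mu$ and $\lambda,\mu\in\Lambda_+$, span $\Oq$.
\end{lemma}

\begin{proof}
Let $\eta$ be a highest weight vector of the conjugate module $\overline{V}_\lambda$. For fixed $\lambda$ and $\mu$, our products span the space of coefficients $u_{\eta\otimes\xi_\mu,y}$ with $y\in\overline{V}_\lambda\otimes V_\mu$. Let $W$ be a finite dimensional module and $\nu\in\Lambda$, and take $\lambda-\mu=\nu$. The vector $\eta\otimes\xi_\mu$ is cyclic, so evaluation at it embeds $\operatorname{Hom}(\overline{V}_\lambda\otimes V_\mu,W)$ in the weight space of $W$ of weight $\nu$. By the classical fusion rules, these two spaces have the same dimension once all $\lambda_i$ are large. Thus any $w\in W$ of weight $\nu$ equals $\Psi(\eta\otimes\xi_\mu)$ for a module map $\Psi$, and then $u_{w,w'}=u_{\eta\otimes\xi_\mu,\Psi^\ast w'}$.
\end{proof}

\subsection{The Cartan Algebra}

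We identify $V_{\lambda+\mu}$ with the submodule of $V_\lambda\otimes V_\mu$ generated by $\xi_\lambda\otimes\xi_\mu$, so that $\xi_{\lambda+\mu}=\xi_\lambda\otimes\xi_\mu$. This submodule is called the \emph{Cartan component}. We do the same for more factors.

\begin{definition}
The \emph{Cartan algebra} is $\bigoplus_{\lambda\in\Lambda_+}V_\lambda$, where $v\cdot w$ is the orthogonal projection of $v\otimes w$ onto the Cartan component. A unital algebra homomorphism $\pi$ from it to the bounded operators on a Hilbert space is a \emph{balanced representation} if, for all $\lambda\in\Lambda_+$,
\begin{equation}\label{balanced-eq}
\sum_{v\in\Bs_\lambda}\pi(v)\pi(v)^\ast\leq1\leq\sum_{v\in\Bs_\lambda}q^{2d(v)}\pi(v)^\ast\pi(v) .
\end{equation}
\end{definition}

We use two balanced representations. The first is $v\mapsto u_v$, which is balanced by (\ref{unitarity-eq}). The second is given by left multiplication on the Hilbert space completion $\Fock$ of the Cartan algebra. For it, the left-hand sum in (\ref{balanced-eq}) is a projection, and the right-hand inequality follows from Lemma (\ref{trace-lem}) with $\gamma=0$.

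\begin{notation}
The operator $w\mapsto\xi\cdot w$ on $\Fock$ is denoted by $S$.
\end{notation}

Let $Y\in U^+$ have weight $\gamma$. The formula for $\hat\Delta(E_i)$ shows that contracting $Y(\xi\otimes\xi_\lambda)$ with $\xi$ in the first factor gives $q^{-(\rho,\gamma)}Y\xi_\lambda$. In other words,
\begin{equation}\label{adjoint-eq}
S^\ast(Y\xi_{\lambda+\rho})=q^{-(\rho,\gamma)}Y\xi_\lambda .
\end{equation}
Contracting $Y(\xi_\lambda\otimes\xi)$ with $\xi$ in the second factor gives $Y\xi_\lambda$. Taking adjoints and comparing, we obtain, for every weight vector $v\in V_\lambda$,
\begin{equation}\label{commute-eq}
v\cdot\xi=q^{d(v)}\,\xi\cdot v .
\end{equation}

The next proposition shows that all the powers of $z$, and all the powers of $S$, are isometric up to a fixed constant.

\begin{proposition}\label{lower-prop}
Let $\pi$ be a balanced representation on $\Hs$ and let $s=\pi(\xi)$. There exists $\kappa>0$ such that, for all $n\in\N$ and $\zeta\in\Hs$:
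\begin{enumerate}
\item $0\leq\|s^n\zeta\|^2-\|s^{n+1}\zeta\|^2\leq Cq^{2n}\|\zeta\|^2$,
\item $\|s^n\zeta\|\geq\kappa\|\zeta\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{balanced-eq}), each $\pi(v)$ with $v\in\Bs_\lambda$ is a contraction, and
\begin{equation}\label{defect-eq}
1-s^\ast s\leq\sum_{v\in\Bs_\rho\setminus\{\xi\}}q^{2d(v)}\pi(v)^\ast\pi(v).
\end{equation}
Since $\pi(v)s^n=q^{nd(v)}s^n\pi(v)$, this proves (1). We prove (2) in three steps. We shall use that an ultrapower of a balanced representation is balanced.

\emph{Step 1: the approximate point spectrum of $s$ lies in the unit circle.} After passing to an ultrapower, it suffices to exclude eigenvalues in the open unit disc.

Suppose that $s\zeta=0$. A weight vector $v\in V_{n\rho}$ of depth less than $n$ is a linear combination of products of $n$ elements of $\Bs_\rho$, in each of which some factor is $\xi$. By (\ref{commute-eq}) this factor can be moved to the right, so $\pi(v)\zeta=0$. Then (\ref{balanced-eq}) and (\ref{tail-eq}) give $\|\zeta\|^2\leq Cq^n\|\zeta\|^2$ for all $n$, so $\zeta=0$.

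Suppose now that $s$ has nonzero eigenvalues in the open disc, and let $r$ be the supremum of their moduli. Choose $\zeta\neq0$ with $s\zeta=\tau\zeta$ and $qr<|\tau|<1$. By (\ref{defect-eq}), there is $v\in\Bs_\rho\setminus\{\xi\}$ such that $\zeta'=\pi(v)\zeta\neq0$. We have $s\zeta'=q^{-d(v)}\tau\zeta'$. This eigenvalue has modulus greater than $r$, hence equal to $1$. Therefore $\|s^\ast\zeta'\|=\|\zeta'\|$, and the first inequality in (\ref{balanced-eq}) forces $\pi(v)^\ast\zeta'=0$. But then $\|\zeta'\|^2=\langle\pi(v)^\ast\zeta',\zeta\rangle=0$, a contradiction.

\emph{Step 2: $s$ is isometric on $\Hs_\infty=\bigcap_ns^n\Hs$.} By Step 1, $s$ is bounded below. So $\Hs_\infty$ is closed, and $s$ restricts to an invertible operator $s_\infty$ on it. We may assume that $\Hs_\infty\neq0$. A point of least modulus in the spectrum of $s_\infty$ is a boundary point, hence an approximate eigenvalue. Thus $s_\infty^{-1}$ has spectral radius $1$. For $\zeta\in\Hs_\infty$, Assertion (1) gives
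\begin{equation*}
\|\zeta\|^2-\|s\zeta\|^2\leq Cq^{2n}\|s_\infty^{-n}\zeta\|^2\xrightarrow{n\to\infty}0 .
\end{equation*}

\emph{Step 3.} Let $b_n$ be the infimum of $\|s\zeta\|$ over the unit vectors $\zeta\in s^n\Hs$. This sequence is positive and nondecreasing. Choose unit vectors $\zeta_n\in s^n\Hs$ with $\|s\zeta_n\|-b_n\to0$. Since each $s^k$ is bounded below, the class of $(\zeta_n)$ in an ultrapower lies in the range of every power of $s$. Step 2, applied to the ultrapower, shows that $b_n\to1$. Consequently
\begin{equation*}
\|s^n\zeta\|\geq b_0\cdots b_{n-1}\|\zeta\|\geq C^{-1}q^{n/2}\|\zeta\| .
\end{equation*}
Inserting this in (1) gives $1-b_n^2\leq Cq^n$. Hence $\kappa=\prod_nb_n$ is positive, and it satisfies (2).
\end{proof}

From now on, $\kappa$ denotes a constant which is valid for both $z$ and $S$.

\subsection{The Height Function}

Since $z^{\ast n}z^n\geq\kappa^2$, the range projection of $z^n$ belongs to $C(G_q)$.

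\begin{notation}
For $n\in\N$ we set
\begin{equation*}
y_n=(z^{\ast n}z^n)^{-1}z^{\ast n},\qquad P_n=z^ny_n,\qquad p_n=P_n-P_{n+1} .
\end{equation*}
Thus $\|y_n\|\leq\kappa^{-1}$ and $1=P_0\geq P_1\geq\cdots$. The closed span of the projections $p_n$ is denoted by $\mathfrak{N}$. The \emph{height} is the formal sum $\ell=\sum_{n\geq1}\frac1nP_n$, and for a state $\varphi$ we put $\varphi(\ell)=\sum_{n\geq1}\frac1n\varphi(P_n)\in[0,\infty]$. Last, $\omega_n$ is the state $a\mapsto\haar(z^{\ast n}az^n)/\|z^n\|_2^2$.
\end{notation}

\begin{proposition}\label{topography-prop}
The following assertions hold.
\begin{enumerate}
\item We have $\haar(P_n)\leq\kappa^{-2}q^{4n(\rho,\rho)}$. In particular, $\haar(\ell)<\infty$.
\item The sequence $(1-P_n)$ is an approximate unit of $\I$. Thus $\mathfrak{N}$ is a topography of $\I$.
\item The states $\omega_n$ converge to $\int_T\varepsilon_t\,dt$ in the weak* topology.
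\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (1) follows from $P_n\leq\kappa^{-2}z^nz^{\ast n}$ and (\ref{unitarity-eq}), since $z^n=z_{n\rho}$.

We claim that a state $\varphi$ with $\varphi(P_n)=1$ for all $n$ is an integral of characters $\varepsilon_t$. Its GNS vector $\zeta$ lies in the intersection $\Hs_\infty$ of the ranges of the $P_n$. If $v\in\Bs_\lambda\setminus\{\xi_\lambda\}$, then $\|u_vP_n\|\leq\kappa^{-1}q^n$ by (\ref{commute-eq}), so $u_v$ vanishes on $\Hs_\infty$. The elements $z_\lambda$ satisfy $z_\lambda z_\mu=z_{\lambda+\mu}$, so they preserve $\Hs_\infty$, and they are isometric on it by (\ref{unitarity-eq}). Hence $\langle z_\lambda\zeta,z_\mu\zeta\rangle$ depends only on $\lambda-\mu$, and defines a positive definite function on $\Lambda$. By Bochner's theorem it equals $\int_Tt^{\lambda-\mu}\,d\sigma(t)$ for a probability measure $\sigma$. The states $\varphi$ and $\int_T\varepsilon_t\,d\sigma(t)$ then agree on the products of Lemma (\ref{span-lem}), which proves the claim.

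As $\varepsilon_t(z)=t^{-\rho}$, we have $\varepsilon_t(P_n)=1$, so $1-P_n\in\I$. For $a\in\I$, choose states $\varphi_n$ with $\varphi_n(P_n)=1$ and $\varphi_n(a^\ast a)=\|aP_n\|^2$. Every cluster point of $(\varphi_n)$ vanishes on $\I$ by the claim, so $\|aP_n\|\to0$. This proves (2).

Since $\omega_n(P_n)=1$, the claim also applies to the cluster points of $(\omega_n)$. Each $\omega_n$ is invariant under the translations $(\id\otimes\varepsilon_t)\Delta$, so the corresponding measure $\sigma$ is the Haar measure. This proves (3).
\end{proof}

\section{Equivariant Dirac Operators}

We first describe the class of operators under study. We then show that their commutators with $z$ are almost local for the topography $\mathfrak{N}$, and deduce that the height is Lipschitz. The section ends with the positive result for the isospectral operator.

\subsection{Definition}

\begin{notation}
Let $\Sp$ be a finite dimensional module. Let $X=(X_\lambda)_{\lambda\in\Lambda_+}$ be a family of operators on the spaces $V_\lambda$, or on the spaces $V_\lambda\otimes\Sp$. By decomposing a module $W$ into irreducible summands, we obtain an operator $X_W$ on $W$, or on $W\otimes\Sp$. It does not depend on the decomposition, and every module map $W\to W'$ intertwines $X_W$ and $X_{W'}$. The family is \emph{bounded} if $\|X\|=\sup_\lambda\|X_\lambda\|$ is finite.
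\end{notation}

\begin{definition}\label{dirac-def}
Let $(D_\lambda)$ be a family of self-adjoint operators on the spaces $V_\lambda\otimes\Sp$. The closure $D$ of $D_{\Oq}$ in $L^2(G_q)\otimes\Sp$ is an \emph{equivariant Dirac operator} if:
\begin{enumerate}
\item the commutator $[D,a]$ is bounded for all $a\in\Oq$, where $a$ acts as $a\otimes1$,
\item each $D_\lambda$ is a module map.
\end{enumerate}
When $G=SU(2)$, we only require in (2) that each $D_\lambda$ preserves weights.
\end{definition}

The operators of the form $D_{\Oq}$ are those which commute with left translations, and Condition (2) expresses equivariance under right translations. Nothing is assumed about the spectrum.

\begin{notation}
Let $\delta$ be the closure of the derivation $a\in\Oq\mapsto[D,a]$. Let $\Oq^1\subseteq C(G_q)$ be its domain, and let $\Lip(a)=\|\delta(a)\|$. From now on $\mk$ is the metric (\ref{connes-eq}) for $\mathcal{A}=\Oq$. It is unchanged if $\Oq$ is replaced by $\Oq^1$.
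\end{notation}

If $b\in\Oq^1$ and $\|b\|<1$, then $\sum_kb^k$ converges in the graph norm, because $\|\delta(b^k)\|\leq k\|b\|^{k-1}\|\delta(b)\|$. Taking $b=1-z^{\ast n}z^n$, we see that $y_n$ and $P_n$ belong to $\Oq^1$.

\subsection{Locality}

\begin{definition}
Put $V_\lambda^{(n)}=V_\lambda\cap S^n\Fock$. A family $X$ of operators on the spaces $V_\lambda$ has \emph{finite propagation} if there is $c\in\N$ such that $X_\lambda V_\lambda^{(n+c)}\subseteq V_\lambda^{(n)}$ for all $\lambda\in\Lambda_+$ and $n\in\N$.
\end{definition}

\begin{lemma}\label{propagation-lem}
Let $D$ be an equivariant Dirac operator. Then $\delta(z)$ is a finite sum of operators $u_vX_{\Oq}\otimes A$, where $v\in\Bs_\rho$, $A$ is an operator on $\Sp$, and $X$ is a bounded family of finite propagation.
\end{lemma}

\begin{proof}
For a module $W$, consider the operator $R_W=D_{V\otimes W}-1\otimes D_W$ on $V\otimes W\otimes\Sp$. The unitary matrix $u=(u_{v,w})_{v,w\in\Bs_\rho}$ acts on $V\otimes\Oq$. Each of its rows $w\otimes f\mapsto u_{v,w}f$ is a module map from $V\otimes\Oq$ to $\Oq$. Hence $(1\otimes D)u=uD_{V\otimes\Oq}$, that is,
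\begin{equation*}
[1\otimes D,u]=uR_{\Oq} .
\end{equation*}
So $R_{\Oq}$ is bounded. Expand each $R_{V_\lambda}$ in matrix units for weight bases of $V$ and $\Sp$. The entries form finitely many bounded families $X$, and the $(\xi,\xi)$ entry of the displayed identity is an expression for $\delta(z)$ of the required form. It remains to bound the propagation of these families.

Write $k_+=\max\{k,0\}$. By (\ref{adjoint-eq}) and the description of the annihilator of $\xi_{\lambda-n\rho}$, the orthogonal complement of $V_\lambda^{(n)}$ in $V_\lambda$ is
\begin{equation*}
Z_\lambda^{(n)}=V_\lambda\cap\ker S^{\ast n}=\sum_iU^+E_i^{(\lambda_i-n+1)_+}\xi_\lambda .
\end{equation*}
This also holds when $\lambda-n\rho$ is not dominant, since both sides are then $V_\lambda$. As $R_{V_\lambda}$ is self-adjoint, its set of entries is closed under adjoints. So it suffices to find $c$ such that $X_\lambda Z_\lambda^{(n)}\subseteq Z_\lambda^{(n+c)}$ for every entry $X_\lambda$.

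If $G=SU(2)$, then $Z_\lambda^{(n)}$ is spanned by the vectors of depth greater than $\lambda_1-n$. Since $R_{V_\lambda}$ preserves weights, its entries change the depth by a bounded amount, and we are done.

Otherwise, $R_{V_\lambda}$ is a module map. Let $W_1=\overline{V}\otimes V$ and $W_2=\Sp\otimes\overline{\Sp}$, and fix invariant vectors $r_1\in W_1$ and $r_2\in W_2$ which are tensors of full rank. Then
\begin{equation*}
\Psi:w\in V_\lambda\longmapsto(1\otimes R_{V_\lambda}\otimes1)(r_1\otimes w\otimes r_2)\in W_1\otimes V_\lambda\otimes W_2
\end{equation*}
is a module map. Every entry $X_\lambda$ is obtained from $\Psi$ by applying linear functionals to $W_1$ and $W_2$. We make three observations, in which $c_1$ and $c_2$ depend only on $W_1$ and $W_2$.
\begin{itemize}
\item The vector $\Psi(\xi_\lambda)$ has weight $-\lambda$. So it is a sum of tensors whose middle factor is $Y\xi_\lambda$, where $Y$ is a product of at most $c_1$ generators $E_j$.
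\item Since $E_i$ is nilpotent on $W_1$ and $W_2$, the operator $E_i^k$ sends such a tensor to a sum of tensors with middle factor $E_i^{k'}Y\xi_\lambda$, where $k'\geq k-c_2$.
\item For $j\neq i$, the quantum Serre relation rewrites $E_i^{k'}E_j$ as a combination of monomials with at most three factors $E_i$ to the left of $E_j$. Hence $E_i^{k'}Y\in U^+E_i^{(k'-3c_1)_+}$.
\end{itemize}
With $c=3c_1+c_2$, it follows that
\begin{equation*}
\Psi(E_i^k\xi_\lambda)=E_i^k\Psi(\xi_\lambda)\in W_1\otimes U^+E_i^{(k-c)_+}\xi_\lambda\otimes W_2 .
\end{equation*}
The space on the right is invariant under $U^+$. Therefore $\Psi$ maps $Z_\lambda^{(n)}$ into $W_1\otimes Z_\lambda^{(n+c)}\otimes W_2$, which completes the proof.
\end{proof}

Finite propagation refers to the ranges of the powers of $S$, whereas the topography is made of the ranges of the powers of $z$. The next lemma links the two. It says that if we tensor a vector with $\xi$ repeatedly, then after a short time every step is very likely to land in the Cartan component. The bound does not depend on the initial vector.

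\begin{lemma}\label{transience-lem}
Let $W$ be a module, $w\in W$ and $0\leq r\leq n$. Decompose $V^{\otimes r}\otimes W=\bigoplus_jV_{\nu_j}$ orthogonally, and write $\xi^{\otimes r}\otimes w=\sum_jw_j$ accordingly. Regard $S^{n-r}w_j$ as a vector in the Cartan component of $V^{\otimes(n-r)}\otimes V_{\nu_j}$. Then
\begin{equation*}
\Big\|\xi^{\otimes n}\otimes w-\sum_jS^{n-r}w_j\Big\|\leq Cq^{\sqrt r/2}\|w\| ,
\end{equation*}
where $C$ depends only on $G$ and $q$.
\end{lemma}

\begin{proof}
For a module $W'=\bigoplus V_\nu$, let $\Pi_{W'}$ be the projection of $V\otimes W'$ onto the sum of the Cartan components $V_{\nu+\rho}$. It commutes with $1\otimes\Psi$ for every module endomorphism $\Psi$ of $W'$. Hence the projections
\begin{equation*}
\Pi_i=1^{\otimes(n-i)}\otimes\Pi_{V^{\otimes(i-1)}\otimes W}\qquad(1\leq i\leq n)
\end{equation*}
of $V^{\otimes n}\otimes W$ commute. If $\zeta=\xi^{\otimes n}\otimes w$, then $\sum_jS^{n-r}w_j=\Pi_{r+1}\cdots\Pi_n\zeta$. We may therefore assume that $W=V_\lambda$ and $\|w\|=1$.

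Define a random subset $J$ of $\{1,\dots,n\}$ by
\begin{equation*}
\Pr(J=J_0)=\Big\|\prod_{i\in J_0}(1-\Pi_i)\prod_{i\notin J_0}\Pi_i\ \zeta\Big\|^2 .
\end{equation*}
The square of the norm which we must estimate is the probability that $J$ has an element greater than $r$. Put $k=\lfloor\sqrt r\rfloor$.

The range of the projection attached to $J_0$ is a sum of modules $V_{\lambda+n\rho-\gamma}$ with $(\rho,\gamma)\geq|J_0|$, since each index in $J_0$ adds a nonzero element of $Q_+$ to $\gamma$. Now $\zeta=\xi_{n\rho}\otimes w$ lies in $V_{n\rho}\otimes V_\lambda$. By Lemma (\ref{trace-lem}), keeping only the term $v=\xi_{n\rho}$, its component of type $V_{\lambda+n\rho-\gamma}$ has squared norm at most $C\mathsf{p}(\gamma)q^{2(\rho,\gamma)}$. So (\ref{tail-eq}) gives
\begin{equation*}
\Pr(|J|>k)\leq Cq^k .
\end{equation*}

Suppose next that $|J|\leq k$ and that $J$ has an element greater than $k^2$. Then $J\cup\{0\}$ has two consecutive elements $i$ and $i+l+1$ with $l\geq k$. For the first such pair, $i\leq k^2$. Let $w'_j$ be the components of $\xi^{\otimes i}\otimes w$ in irreducible summands. The probability that $J$ misses $i+1,\dots,i+l$ and contains $i+l+1$ equals
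\begin{equation*}
\sum_j\big(\|S^lw'_j\|^2-\|S^{l+1}w'_j\|^2\big),
\end{equation*}
which is at most $Cq^{2l}$ by Proposition (\ref{lower-prop}). The sum over $i\leq k^2$ and $l\geq k$ is at most $C(k^2+1)q^{2k}\leq Cq^k$. Adding the two cases and taking square roots proves the lemma.
\end{proof}

\begin{notation}
For $k\in\N$ we set $\epsilon_k=q^{\sqrt k/3}$.
\end{notation}

\begin{proposition}\label{locality-prop}
If $X$ is a bounded family of finite propagation, then, for $0\leq m\leq n$,
\begin{equation*}
\|(1-P_m)X_{\Oq}\,z^n\|\leq C\epsilon_{n-m} .
\end{equation*}
\end{proposition}

\begin{proof}
Let $c$ bound the propagation of $X$. We may assume that $n-m\geq2c$. Put $r=\lfloor(n-m)/2\rfloor$ and $l=n-m-r-c$, so that $l\geq r-c\geq0$.

The map $\Theta:V^{\otimes n}\otimes\Oq\to\Oq$ given by $\Theta(v\otimes f)=u_{\xi^{\otimes n},v}f$ is a module map. It is a contraction, being a row of a unitary matrix. It sends the subspace
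\begin{equation*}
\mathcal{E}=\xi^{\otimes m}\otimes V^{\otimes(n-m)}\otimes\Oq
\end{equation*}
into $z^m\Oq$. Let $f\in\Oq$ with $\|f\|_2=1$, and put $\zeta=\xi^{\otimes n}\otimes f$. Writing $X$ for $X_{V^{\otimes n}\otimes\Oq}$, we have $X_{\Oq}z^nf=\Theta X\zeta$. It is thus enough to show that $X\zeta$ is within $C\epsilon_{n-m}$ of $\mathcal{E}$.

Apply Lemma (\ref{transience-lem}) with $W=\Oq$ and $w=f$. It shows that $X\zeta$ is within $Cq^{\sqrt r/2}$ of $\sum_jXS^{n-r}w_j$. Since $n-r=m+l+c$, finite propagation provides $w'_j\in V_{\nu_j+c\rho}$ with
\begin{equation*}
XS^{n-r}w_j=S^{m+l}w'_j .
\end{equation*}
By Assertion (2) of Proposition (\ref{lower-prop}), we have $\|w'_j\|\leq\kappa^{-1}\|X\|\|w_j\|$.

We regard $S^lw'_j$ as a vector of $V^{\otimes(l+c)}\otimes V_{\nu_j}$. Then $\xi^{\otimes m}\otimes S^lw'_j$ belongs to $\mathcal{E}$, and $S^{m+l}w'_j$ is its orthogonal projection onto the Cartan component of $V^{\otimes(n-r)}\otimes V_{\nu_j}$. By Assertion (1) of Proposition (\ref{lower-prop}),
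\begin{equation*}
\|\xi^{\otimes m}\otimes S^lw'_j-S^{m+l}w'_j\|^2=\|S^lw'_j\|^2-\|S^{m+l}w'_j\|^2\leq Cq^{2l}\|w_j\|^2 .
\end{equation*}
These differences are orthogonal for distinct $j$, and $\sum_j\|w_j\|^2=1$. So the distance from $X\zeta$ to $\mathcal{E}$ is at most $C(q^{\sqrt r/2}+q^l)\leq C\epsilon_{n-m}$.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{main-thm}
Let $D$ be an equivariant Dirac operator on $G_q$. There is a constant $C$ such that, for all $M\geq1$ and all real numbers $c_1,\dots,c_M$,
\begin{equation}\label{main-eq}
\Lip\Big(\sum_{n=1}^Mc_nP_n\Big)\leq C\max_{1\leq n\leq M}n|c_n| .
\end{equation}
Consequently:
\begin{enumerate}
\item $\varphi(\ell)\leq\haar(\ell)+C\,\mk(\varphi,\haar)$ for every state $\varphi$ of $C(G_q)$,
\item if $\mk(\varphi,\psi)<\infty$, then $\varphi$ and $\psi$ give the same mass to the maximal torus, in the sense that their restrictions to $\I$ have the same norm,
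\item $\mk(\haar,\varepsilon_t)=\infty$ for all $t\in T$.
\end{enumerate}
In particular, $D$ does not make $C(G_q)$ a compact quantum metric space.
\end{theorem}

\begin{proof}
By (\ref{commute-eq}), each $u_v$ preserves the range of $z^m$. So $(1-P_m)u_v=(1-P_m)u_v(1-P_m)$. Lemma (\ref{propagation-lem}) and Proposition (\ref{locality-prop}) now give
\begin{equation}\label{one-step-eq}
\|(1-P_m)\delta(z)z^{n-1}\|\leq C\epsilon_{n-m}\qquad(1\leq m\leq n),
\end{equation}
the case $m=n$ being the boundedness of $\delta(z)$.

We have $(1-P_m)z^m=0$, and $(1-P_m)z^j=(1-P_m)z^j(1-P_{m-j})$ for $j\leq m$. Applying the Leibniz rule to $P_n=z^m(z^{n-m}y_n)$, we find
\begin{align*}
(1-P_m)\delta(P_n)&=(1-P_m)\delta(z^m)z^{n-m}y_n\\
&=\sum_{j=0}^{m-1}(1-P_m)z^j\,(1-P_{m-j})\delta(z)z^{n-j-1}\,y_n .
\end{align*}
Each term is bounded by (\ref{one-step-eq}) for the pair $(m-j,n-j)$. Therefore
\begin{equation}\label{block-eq}
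\|(1-P_m)\delta(P_n)\|\leq Cm\,\epsilon_{n-m}\qquad(1\leq m\leq n).
\end{equation}

Assume that $|c_n|\leq\frac1n$ for all $n$, and let $a=\sum_{n=1}^Mc_nP_n$. Put $e_k=p_k$ for $0\leq k<M$ and $e_M=P_M$. These are orthogonal projections in $\Oq^1$ with sum $1$, and $a=\sum_kf(k)e_k$ with $f(k)=c_1+\dots+c_k$. The Leibniz rule gives $e_j\delta(a)e_j=0$ and, for $j<k$,
\begin{equation*}
e_j\delta(a)e_k=(f(k)-f(j))\,e_j\delta(e_k)e_k=(f(k)-f(j))\,e_j\delta(P_k)e_k .
\end{equation*}
The second equality holds because $e_k=P_ke_k$ and $e_jP_k=0$. Now $e_j\leq1-P_{j+1}$ and $|f(k)-f(j)|\leq\frac{k-j}{j+1}$. By (\ref{block-eq}),
\begin{equation*}
\|e_j\delta(a)e_k\|\leq C(k-j)\,\epsilon_{k-j-1} .
\end{equation*}
The operator $\delta(a)$ is skew-adjoint, and the norm of each of its block diagonals is the largest norm of a block on that diagonal. So
\begin{equation*}
\|\delta(a)\|\leq2C\sum_{l\geq1}l\,\epsilon_{l-1}<\infty ,
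\end{equation*}
which proves (\ref{main-eq}).

Taking $c_n=\frac1n$, we obtain, for all states $\varphi,\psi$ and all $M$,
\begin{equation*}
\Big|\sum_{n=1}^M\frac{\varphi(P_n)-\psi(P_n)}{n}\Big|\leq C\,\mk(\varphi,\psi) .
\end{equation*}
This gives (1). If the right-hand side is finite, then the nonincreasing sequences $\varphi(P_n)$ and $\psi(P_n)$ must have the same limit. By Proposition (\ref{topography-prop}), these limits are $1-\|\varphi|_{\I}\|$ and $1-\|\psi|_{\I}\|$, which gives (2). The limit is $0$ for $\haar$ and $1$ for $\varepsilon_t$, which gives (3).
\end{proof}

\begin{remark}
Enlarging the domain of $\Lip$ can only increase $\mk$, so it does not affect the conclusion. Nor does it help to pass to the bounded-Lipschitz metric of \cite{Lat07}, in which one also requires $\|a\|\leq1$. Indeed, divide $\sum_{n\leq M}\frac1nP_n$ by $\sum_{n\leq M}\frac1n$. We obtain positive contractions on which $\Lip$ tends to $0$ as $M\to\infty$. They show that each $\omega_n$ is at bounded-Lipschitz distance at least $1$ from the weak* limit $\int_T\varepsilon_t\,dt$.
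\end{remark}

\subsection{The Open Bruhat Cell}

We now specialize to the operator of Neshveyev and Tuset, and recall its construction from \cite[Sections 2 and 3]{NT10}. The spin module of $\mathfrak{g}$ is $\Sp=V_\rho\otimes\Sp_0$, where $\Sp_0$ is a multiplicity space. The classical Dirac operator is given by the family
\begin{equation*}
\sum_kx_k\otimes\mathsf{c}(x_k)+1\otimes D_0 .
\end{equation*}
Here $(x_k)$ is an orthonormal basis of the Lie algebra of $G$, $\mathsf{c}$ is Clifford multiplication, and $D_0$ acts on the factor $\Sp_0$ only. The operator $D_\lambda$ is the conjugate of this one by a unitary Drinfeld twist. The twist acts on $V_\lambda\otimes V_\rho$ and carries the classical isotypic components onto the quantum ones. The main result of \cite{NT10} is that this defines a spectral triple which satisfies Definition (\ref{dirac-def}). We call $D$ the \emph{isospectral Dirac operator}. Theorem (\ref{main-thm}) applies to it, for any choice of the Drinfeld twist.

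The term $1\otimes D_0$ commutes with the twist and with $\Oq$, so rescaling it does not change $\Lip$. We use the scale of Kostant's cubic operator (see \cite[Remark 2.1]{NT10}), for which, by \cite{Kostant},
\begin{equation}\label{square-eq}
D_\lambda^2=\|\lambda+\rho\|^2\qquad(\lambda\in\Lambda_+).
\end{equation}
We identify $\Sp_0$ with the lowest weight space $\xi\otimes\Sp_0$ of $\Sp$. Classically, the sum $\sum_kx_k\otimes\mathsf{c}(x_k)$ preserves the weight space $\xi_\lambda\otimes\Sp_0$, so only the Lie algebra of $T$ contributes to it there. It thus acts on $V_{\lambda+\rho}\otimes\Sp_0$ as $1\otimes\Gamma(\lambda)$, where $\Gamma$ is a real linear map with self-adjoint values and $\Gamma(\nu)^2=\|\nu\|^2$. This description is preserved by the twist. Hence
\begin{equation}\label{corner-eq}
D(z_\lambda\otimes s)=z_\lambda\otimes(\Gamma(\lambda)+D_0)s\qquad(s\in\Sp_0).
\end{equation}

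\begin{notation}
We give $T$ the flat metric for which $t\mapsto t^\nu$ has a gradient of length $\|\nu\|$, and we write $|t|$ for the distance from $t$ to the unit. The right and left translations by $t$ are the automorphisms $\theta_t=(\id\otimes\varepsilon_t)\Delta$ and $\theta'_t=(\varepsilon_t\otimes\id)\Delta$.
\end{notation}

\begin{lemma}\label{torus-lem}
Let $D$ be the isospectral Dirac operator, let $a\in\Oq$ be self-adjoint, and let $\theta$ be $\theta_t$ or $\theta'_t$. Then $\Lip(\theta(a))\leq\Lip(a)$ and $\|a-\theta(a)\|\leq|t|\,\Lip(a)$.
\end{lemma}

\begin{proof}
We first show that the function $a_T:t\mapsto\varepsilon_t(a)$ has Lipschitz constant at most $\Lip(a)$. Let $\zeta=\sum z_\mu\otimes s_\mu$ and $\zeta'=\sum z_\lambda\otimes s'_\lambda$ be finite sums with $s_\mu,s'_\lambda\in\Sp_0$. Put $\zeta_n=z^n\zeta/\|z^n\|_2$ and $\zeta(t)=\sum t^{-\mu}s_\mu$, and similarly for $\zeta'$. By (\ref{corner-eq}),
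\begin{equation*}
\langle\zeta'_n,\delta(a)\zeta_n\rangle=\sum_{\lambda,\mu}\omega_n(z_\lambda^\ast az_\mu)\,\langle s'_\lambda,\Gamma(\lambda-\mu)s_\mu\rangle .
\end{equation*}
By Proposition (\ref{topography-prop}), this converges to $\int_T\langle\zeta'(t),i\Gamma(\nabla a_T(t))\zeta(t)\rangle\,dt$. For the same reason, $\|\zeta_n\|$ and $\|\zeta'_n\|$ converge to the norms of $\zeta(\cdot)$ and $\zeta'(\cdot)$ in $L^2(T,\Sp_0)$. Any two $\Sp_0$-valued trigonometric polynomials take the form $\zeta(\cdot)$ and $\zeta'(\cdot)$ after multiplication by a common character. Hence
\begin{equation*}
\sup_t\|\nabla a_T(t)\|=\sup_t\|\Gamma(\nabla a_T(t))\|\leq\Lip(a).
\end{equation*}

Let $\varphi$ be a state of $C(G_q)$, with GNS space $\Hs_\varphi$. For $\eta\in\Hs_\varphi$, $f\in\Oq$ and $s\in\Sp$, consider, in Sweedler's notation, the maps
\begin{equation*}
\eta\otimes f\otimes s\mapsto f_{(1)}\eta\otimes f_{(2)}\otimes s,\qquad
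f\otimes s\otimes\eta\mapsto\sum_{s'}f_{(1)}\otimes s'\otimes f_{(2)}u_{s',s}\eta ,
\end{equation*}
where $s'$ runs over an orthonormal basis of $\Sp$. These are the unitaries given by the left and right actions of $G_q$ on $L^2(G_q)\otimes\Sp$. They commute with $D$ by equivariance, and conjugation by either of them takes $a$ to $\Delta(a)$. Compressing by the GNS vector, we conclude that
\begin{equation*}
\Lip((\varphi\otimes\id)\Delta(a))\leq\Lip(a),\qquad\Lip((\id\otimes\varphi)\Delta(a))\leq\Lip(a).
\end{equation*}
The choice $\varphi=\varepsilon_t$ gives the first assertion. For any $\varphi$, with $b=(\varphi\otimes\id)\Delta(a)$, we have
\begin{equation*}
|\varphi(a-\theta_t(a))|=|b_T(1)-b_T(t)|\leq|t|\,\Lip(a).
\end{equation*}
The supremum over $\varphi$ gives the second assertion for $\theta_t$. The case of $\theta'_t$ is symmetric.
\end{proof}

The open Bruhat cell was quantized by Soibelman \cite{Soibelman}. We use the following facts from Reshetikhin and Yakimov \cite[Section 4 and Theorem 5.2]{RY}, whose parameter is our $q^{-1}$. Let $x$ be the matrix coefficient of $V$ between its lowest and highest weight vectors, scaled to have norm $1$. Then $x^\ast x$ is fixed by every $\theta_t$, and it commutes up to a positive scalar with each matrix coefficient between weight vectors. There is a representation $\pi$ of $C(G_q)$ on a Hilbert space with an orthonormal basis indexed by the families $(k_\beta)_{\beta>0}$ in $\N$, such that $H=\pi(|x|)$ is diagonal with entries $q^{\sum k_\beta(\rho,\beta)}$. Moreover, for some $c_0>0$ and all $a\in C(G_q)$,
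\begin{equation}\label{haar-eq}
\haar(a)=c_0\int_T\Tr\big(H^2\pi(\theta_t(a))\big)\,dt .
\end{equation}
Since $\haar$ is faithful, it follows that $\|a\|=\sup_t\|\pi(\theta_t(a))\|$.

\begin{notation}
The \emph{open Bruhat cell} is the closure $\A$ of $x^\ast x\,\Oq$. It is a non-unital ideal of $C(G_q)$ in which $|x|$ is strictly positive, so $\M=C^\ast(|x|)$ is a topography of $\A$. We identify the states of $\A$ with their unique state extensions to $C(G_q)$, which is a homeomorphic embedding for the weak* topologies. We restrict $\Lip$ to the self-adjoint elements of $\Oq^1\cap(\A+\C1)$. The vector state of $\pi$ at the unit vector fixed by $H$ is a local state, denoted by $\mu$. For $r>0$, let $\mathscr{K}_r$ be the set of states $\varphi$ of $\A$ with $\varphi(|x|^{-1})\leq r$.
\end{notation}

Every local state belongs to some $\mathscr{K}_r$. So does the Haar state, since $\Tr(H)<\infty$.

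\begin{theorem}\label{cell-thm}
For the isospectral Dirac operator on $G_q$, the triple $(\A,\Lip,\M)$ is a quantum locally compact metric space. Each set $\mathscr{K}_r$ is tame. On $\mathscr{K}_r$, the Connes metric $\mk$ of $C(G_q)$ is bounded and induces the weak* topology.
\end{theorem}

\begin{proof}
Let $a\in\Oq$ have isotypic components $a_\lambda$, and let $s\in\Sp$ be a unit vector. Then $\delta(a)(1\otimes s)$ is the orthogonal sum of the vectors $(D-1\otimes D_0)(a_\lambda\otimes s)$. By (\ref{square-eq}),
\begin{equation}\label{poincare-eq}
\sum_{\lambda\in\Lambda_+}\big(\|\lambda+\rho\|-\|\rho\|\big)^2\|a_\lambda\|_2^2\leq\Lip(a)^2 .
\end{equation}
This extends to $\Oq^1$ and shows that $\Lip$ vanishes only on scalars. As $x^\ast x\,\Oq$ is dense in $\A$, the triple $(\A,\Lip,\M)$ is a Lipschitz triple. Inequality (\ref{poincare-eq}) also shows that
\begin{equation*}
\mathfrak{L}=\{a=a^\ast\in\Oq^1:\Lip(a)\leq1,\ \haar(a)=0\}
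\end{equation*}
is totally bounded for $\|\cdot\|_2$.

For a self-adjoint $a\in\Oq$, put $F(t)=\pi(\theta_t(a))H$. By Lemma (\ref{torus-lem}), $F$ is Lipschitz for the Hilbert-Schmidt norm, with constant $\|H\|_{HS}\Lip(a)$. By (\ref{haar-eq}), we have $\|a\|_2^2=c_0\int_T\|F(t)\|_{HS}^2\,dt$. Comparing $F(t)$ with its average over a ball of radius $\tau>0$, we get a constant $C_\tau$ such that
\begin{equation*}
\|a|x|\|\leq\sup_t\|F(t)\|_{HS}\leq\tau\|H\|_{HS}\,\Lip(a)+C_\tau\|a\|_2 .
\end{equation*}
This too extends to $\Oq^1$. Let $k=|x|^{1/2}$. The norm of the self-adjoint element $kak$ is the spectral radius of $a|x|$, so $\|kak\|\leq\|a|x|\|$. Applying these inequalities to differences of elements of $\mathfrak{L}$, with $\tau$ small, we see that $k\mathfrak{L}k$ is totally bounded in norm.

Since $\mu(a)=\mu(kak)$, the state $\mu$ is bounded on $\mathfrak{L}$. Hence $k\mathfrak{L}'k$ is totally bounded, where $\mathfrak{L}'=\{a-\mu(a)1:a\in\mathfrak{L}\}$. As $\mulip(\mu)\subseteq\mathfrak{L}'$, Theorem (\ref{lat-thm}) proves the first assertion.

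If $\varphi\in\mathscr{K}_r$, its GNS vector has the form $k\eta$ with $\|\eta\|^2\leq r$. Thus
\begin{equation}\label{moment-eq}
|\varphi(a)|\leq r\|kak\|\qquad(a\in C(G_q)).
\end{equation}
Therefore $\mathfrak{L}$ is totally bounded for the seminorm $\sup_{\varphi\in\mathscr{K}_r}|\varphi(\cdot)|$. So, on $\mathscr{K}_r$, the metric $\mk$ is a uniform limit of maxima of finitely many functions $|\varphi(a)-\psi(a)|$. It is thus bounded and weak* continuous. Convergence for $\mk$ always implies weak* convergence, because $\Oq$ is dense, so the two topologies agree.

Last, the projections $\chi_K$ commute with $k$ and form an approximate unit of $\A$. By (\ref{moment-eq}), we have $|\varphi(a-\chi_Ka\chi_K)|\leq r\|b-\chi_Kb\chi_K\|$ with $b=kak$. This tends to $0$ uniformly for $b$ in the totally bounded subset $k\mathfrak{L}'k$ of $\A$. So $\mathscr{K}_r$ is tame.
\end{proof}

\section{Examples}

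We first record two further families to which Theorem (\ref{main-thm}) applies. We then return to the isospectral operator in rank one, where our estimates have a converse.

\subsection{Length Functions and the Operators of Chakraborty and Pal}

A length function $l$ on the dual of $G_q$ defines an operator on $L^2(G_q)$ which has bounded commutators with $\Oq$ \cite{BVZ}. In our notation, $\Sp=\C$ and $D_\lambda$ is the scalar $l(V_\lambda)$, so this is an equivariant Dirac operator. Theorem (\ref{main-thm}) shows that, on $G_q$, the iterated commutators used in \cite{BVZ} cannot be replaced by a single one.

The equivariant spectral triples of \cite{CP} on $SU_q(2)$ are given in the Peter-Weyl basis by $e^{(n)}_{ij}\mapsto d(n,i)e^{(n)}_{ij}$, with $d(n,i)$ real.

\begin{corollary}
None of the equivariant spectral triples of Chakraborty and Pal makes $C(SU_q(2))$ a compact quantum metric space. For each of them, the Haar state and the counit are at infinite distance.
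\end{corollary}

\begin{proof}
The *-automorphism which fixes the generator $\alpha$ and exchanges $\gamma$ with $\gamma^\ast$ preserves the Haar state, the counit and the filtration by degree. It exchanges left and right weights. So it induces a unitary of $L^2(SU_q(2))$ which sends $e^{(n)}_{ij}$ to a multiple of $e^{(n)}_{ji}$. After conjugation by this unitary, the operator becomes $e^{(n)}_{ij}\mapsto d(n,j)e^{(n)}_{ij}$. This satisfies Definition (\ref{dirac-def}) with $\Sp=\C$, and Theorem (\ref{main-thm}) applies.
\end{proof}

\subsection{The Isospectral Metric on Quantum $SU(2)$}

Let $G=SU(2)$ and let $D$ be the isospectral Dirac operator. Up to an affine change, it is the operator of \cite{DLSSV}. Here $\Sp=V$. After a change of sign if needed, $D_\lambda$ equals $\|\lambda+\rho\|$ on the Cartan component of $V_\lambda\otimes V$, and $-\|\lambda+\rho\|$ on its orthogonal complement (see \cite[Example 2.6]{NT10}).

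The operator $\pi(z)$ is a weighted unilateral shift, so $p_n$ is the spectral projection of $|x|$ for the eigenvalue $q^n$. Our two topographies therefore coincide: $\I=\A$ and $\mathfrak{N}=\M$. We have $\haar(p_n)=(1-q^2)q^{2n}$ and $p_{n+m}z^n=z^np_m$. The height takes the value $\ell_n=1+\frac12+\dots+\frac1n$ on $p_n$, with $\ell_0=0$.

\begin{theorem}\label{su2-thm}
Let $D$ be the isospectral Dirac operator on $SU_q(2)$.
\begin{enumerate}
\item There is a constant $C$ such that, for every state $\varphi$ of $C(SU_q(2))$,
\begin{equation*}
C^{-1}\big(1+\varphi(\ell)\big)\leq1+\mk(\varphi,\haar)\leq C\big(1+\varphi(\ell)\big).
\end{equation*}
\item A set $\mathscr{K}$ of states of $\A$ is tame if and only if
\begin{equation*}
\lim_{n\to\infty}\ \sup_{\varphi\in\mathscr{K}}\ \sum_{m\geq n}\ell_m\,\varphi(p_m)=0 .
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $a\in\Oq$ be self-adjoint, with $\Lip(a)\leq1$ and $\mu(a)=0$. Let $b$ be its average over the left and right translations by $T$. By Lemma (\ref{torus-lem}), we have $\Lip(b)\leq1$ and $\|a-b\|\leq C$. The element $b$ is a polynomial in $x^\ast x$, so $bp_n=f(n)p_n$ for some real numbers $f(n)$, and $|f(0)|=|\mu(b)|\leq C$. We claim that
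\begin{equation}\label{increment-eq}
|f(n+1)-f(n)|\leq\frac{C}{n+1} .
\end{equation}

Put $g=(b-\omega_n(b))z^n$. This vector has the same left and right weights as $z^n$, and it is orthogonal to $z^n$. Hence all its components in the module $\Oq$ have positive depth. By (\ref{commute-eq}), the projection of $g\otimes\xi$ onto the Cartan components has norm at most $q\|g\|_2$. So its projection onto the negative spectral subspace of $D$ has norm at least $\sqrt{1-q^2}\,\|g\|_2$. On the other hand, $z^n\otimes\xi$ is an eigenvector of $D$ for the positive eigenvalue $(n+1)\|\rho\|$. Therefore
\begin{align*}
1\geq\|\delta(b)(z^n\otimes\xi)\|&=\big\|\big(D-(n+1)\|\rho\|\big)(g\otimes\xi)\big\|\\
&\geq(n+1)\|\rho\|\sqrt{1-q^2}\,\|g\|_2 .
\end{align*}
For $m\in\{0,1\}$, we have $p_{n+m}g=(f(n+m)-\omega_n(b))z^np_m$ and $\|z^np_m\|_2^2\geq\kappa^2\haar(p_m)$. So $|f(n+m)-\omega_n(b)|\leq C\|g\|_2$, and (\ref{increment-eq}) follows. Summing, we obtain $|f(n)|\leq C(1+\ell_n)$.

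If $\varphi(\ell)<\infty$, then $\varphi(P_n)\to0$, so $\varphi(b)=\sum_nf(n)\varphi(p_n)$. Hence $|\varphi(a)|\leq C(1+\varphi(\ell))$. This applies to $\haar$ as well, and gives the upper bound in (1). The lower bound is part of Theorem (\ref{main-thm}).

For a state $\varphi$ of $\A$ and $n\geq1$, write $r_n(\varphi)=\sum_{m\geq n}\ell_m\varphi(p_m)$, so that $\varphi(P_n)\leq r_n(\varphi)$. If $\chi_K\geq1-P_n$, then the Cauchy-Schwarz inequality gives
\begin{align*}
|\varphi(a-\chi_Ka\chi_K)|&\leq|\varphi(b(1-\chi_K))|+2\|a-b\|\,\varphi(1-\chi_K)^{1/2}\\
&\leq C\big(r_n(\varphi)+r_n(\varphi)^{1/2}\big).
\end{align*}
By approximation, this holds for all $a\in\mulip(\mu)$. So the condition in (2) implies tameness.

Conversely, let $\mathscr{K}$ be tame, and let $\mu'$ be a local state as in the definition of tameness. Choose $j$ with $\mu'(P_{j+1})=0$. By Theorem (\ref{main-thm}), the elements $a_M=C^{-1}\sum_{m=j+1}^M\frac1mP_m$ belong to $\mulip(\mu')$ for a suitable $C$. If $\chi_K=1-P_n$, then $a_M-\chi_Ka_M\chi_K=a_MP_n$. Letting $M\to\infty$, we see that $\sum_{m\geq n}(\ell_m-\ell_j)\varphi(p_m)$ tends to $0$ as $n\to\infty$, uniformly on $\mathscr{K}$. Since $\ell_m\leq2(\ell_m-\ell_j)$ for large $m$, the condition in (2) holds.
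\end{proof}

Thus, for the isospectral Dirac operator on $SU_q(2)$, the level $|x|=q^n$ lies at a distance of order $\log n$ from the Haar state, and the classical circle lies at infinity. In higher rank, Theorem (\ref{main-thm}) separates the maximal torus from the rest of $G_q$. We have not determined whether the other Bruhat cells are also at infinite distance from one another.

\end{document}
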